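\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cA{\mathcal{A}}
\def\cR{\mathcal{R}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}}
\def\sD{\mathsf{D}}
\def\sG{\mathsf{G}}
\def\eps{\varepsilon}
\def\pa{\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Null conditions on waveguides]{On wave equations with null conditions and one unbounded space direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Null conditions are known to give global small solutions of nonlinear wave equations on Euclidean spaces and on some waveguides with at least two unbounded directions. We treat waveguides $\R^{1+1}\times K$ with only one. Here $K$ may be any circle, almost any flat torus of any dimension, or a round sphere of dimension two or three. We prove that small compactly supported data give global solutions for all scalar Lagrangians $\cL(\pa\phi)$ satisfying the null condition, and for Lorentz invariant theories of maps into a compact manifold. This includes relativistic membranes, the irrotational Chaplygin gas, wave maps and the Skyrme model. However, the null condition alone is no longer sufficient. We exhibit a semilinear system of quadratic null forms which blows up for arbitrarily small data whenever $K$ is a torus.
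\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a closed Riemannian manifold of dimension $d\geq1$. We study small solutions of equations of the form
\begin{equation*}
\Box\phi=F(\phi,\pa\phi,\pa^2\phi)
\end{equation*}
on the waveguide $\R^{1+1}\times K$, whose points are written $(t,x,y)$. The operators $\nabla$, $\dv$ and $\Delta$ act on $y$ only, and $\Box=-\pa_t^2+\pa_x^2+\Delta$. The basic null form is
\begin{equation*}
Q(f,g)=-\pa_tf\,\pa_tg+\pa_xf\,\pa_xg+\nabla f\cdot\nabla g .
\end{equation*}
We first recall what is known about the small data problem.

\medskip

On $\R^{1+3}$ the null condition implies global existence, by the theorems of Klainerman \cite{K86} and Christodoulou \cite{Ch}. Alinhac \cite{Al} proved a quasilinear version on $\R^{1+2}$. These results use the decay of linear waves. On $\R^{1+1}$ there is no decay, but Luli, Yang and Yu \cite{LYY} showed that every semilinear system of quadratic null forms still has global small solutions. Their weighted energies detect that the left-moving and right-moving waves separate. Quasilinear versions are due to Zha \cite{Zha} and Abbrescia and Wong \cite{AW}, and wave maps on $\R^{1+1}$ had been treated by Gu \cite{Gu}.

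On a waveguide $\R^{1+m}\times K$ the equation becomes a wave equation on $\R^{1+m}$ coupled to infinitely many Klein--Gordon equations. For $m\geq3$ we refer to Lesky and Racke \cite{LR}, Metcalfe, Sogge and Stewart \cite{MSS}, and Huneau and Stingo \cite{HS}. Hou, Tao and Yin \cite{HTY1,HTY2} reached $m=2$ when $K$ is a circle. For $m=1$ there are results on model systems with finitely many components, see Ma \cite{Ma} and Zhao \cite{Zhao}, but we know of no general theorem on the waveguide itself. In this case both of the above mechanisms fail. The mean of the solution over $K$ does not decay. The other modes fill the light cone and never separate, and their decay rate $t^{-1/2}$ is so slow that even cubic terms act for all time.

\medskip

Our aim is to prove global existence for $m=1$ when the equation is variational, and to show that it can fail otherwise.

\bigskip

We now state the results. From here on $K$ is a flat torus or a round sphere of dimension at least two, and $\sG$ is its group of translations or rotations. A \emph{frequency} is the square root of a positive eigenvalue of $-\Delta$.

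\begin{definition}\label{def:nr}
We call $K$ \emph{non-resonant} if there are $c,\tau>0$ such that every sum $\Omega=\sum_{i=1}^4\sigma_i\mu_i$, with frequencies $\mu_i$ and signs $\sigma_i$, satisfies one of the following.
\begin{itemize}
\item[(R1)] $|\Omega|\geq c(\max_i\mu_i)^{-\tau}$.
\item[(R2)] The four terms cancel in pairs.
\item[(R3)] $K$ is a torus, and any wave vectors $k_i$ with $|k_i|=\mu_i$ and $\sum\sigma_ik_i=0$ are positive multiples of a single vector.
\end{itemize}
\end{definition}

We show in Lemma \ref{lem:arith} that \emph{every circle, almost every flat torus and almost every rectangular torus of any dimension, and the round spheres $S^2$ and $S^3$ are non-resonant.}

Let $\phi$ take values in $\R^n$. We consider the Euler--Lagrange equations of
\begin{equation}\label{lagr}
\cL(\pa\phi)=-\frac12\sum_{I,J=1}^nG_{IJ}(\pa\phi)\,Q(\phi^I,\phi^J),
\end{equation}
where the symmetric matrix $G$ is smooth near $\pa\phi=0$, is invariant under $\sG$, and satisfies $G(0)=I$. If $n\geq2$ we also assume that $G=I+O(|\pa\phi|^2)$.

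For $n=1$ on a torus, \eqref{lagr} is the general Lagrangian satisfying the null condition. Indeed, by Malgrange's division theorem, a Lagrangian $-\frac12Q(\phi,\phi)+O(|\pa\phi|^3)$ has this form exactly when it vanishes on small null covectors. This says that all small null plane waves solve the equation. As on $\R^{1+1}$, the condition is imposed at all orders because waves do not decay.

The data are
\begin{equation}\label{data}
\begin{gathered}
(\phi,\pa_t\phi)\big|_{t=0}=\eps(F_0,F_1),\qquad F_0,F_1\in C^\infty,\\
F_0=F_1=0\ \text{ for }|x|\geq R,\qquad \|F_0\|_{H^{N_0}}+\|F_1\|_{H^{N_0}}\leq1,
\end{gathered}
\end{equation}
where $N_0$ is a large integer depending only on $K$.

\begin{theorem}\label{thm:main}
Let $K$ be non-resonant and let $\cL$ be as in \eqref{lagr}. For every $R$ there are $\eps_0,C>0$ such that, for $0<\eps<\eps_0$, the Euler--Lagrange equations with data \eqref{data} have a global smooth solution on $\R^{1+1}\times K$. It satisfies
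\begin{equation}\label{decay}
|\nabla\phi|\leq\frac{C\eps}{(1+|t|)^{1/2}},\qquad
|\pa\phi|\leq\frac{C\eps}{(1+|t|)^{1/2}}+\frac{C\eps}{1+\big||t|-|x|\big|}.
\end{equation}
\end{theorem}

Two examples are
\[
\cL=1-\sqrt{\det\big(\delta^{IJ}+Q(\phi^I,\phi^J)\big)},\qquad
\cL=1+\phi_t-\sqrt{(1+\phi_t)^2+Q(\phi,\phi)}.
\]
The first gives the stability of $\R^{1+1}\times K$ as a timelike minimal submanifold, in any codimension. The second describes potential flow of a Chaplygin gas. By even reflection, these examples are also covered in a channel, or in almost every rectangular duct, with Neumann conditions and data whose even extension is smooth.

\medskip

The Lagrangian may also depend on $\phi$. Let $\phi$ take values in a closed Riemannian manifold $M$. Then $\mathsf Q=\pa^\alpha\phi\otimes\pa_\alpha\phi$ is a symmetric tensor at the point $\phi$. We consider any smooth Lagrangian
\begin{equation}\label{lagrM}
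\cL=\cL(\phi,\mathsf Q)=-\tfrac12\operatorname{tr}\mathsf Q+O(|\mathsf Q|^2).
\end{equation}
Wave maps and the models of Skyrme and Faddeev are of this kind.

\begin{theorem}\label{thm:maps}
Let $K$ be non-resonant and let $\cL$ be as in \eqref{lagrM}. For every $R$ there is $\eps_0>0$ with the following property. If $0<\eps<\eps_0$ and the data have the form \eqref{data} in normal coordinates at a point of $M$, then the Euler--Lagrange equations have a global smooth solution $\phi:\R^{1+1}\times K\to M$.
\end{theorem}

For wave maps with $d=1$, global regularity also follows from Tao's small energy theory \cite{Tao}, \cite{Tat}. For $d\geq2$ the problem is energy supercritical.

\medskip

The last result shows that the theorems of \cite{K86}, \cite{Ch} and \cite{LYY} do not extend to these waveguides without some further hypothesis.

\begin{theorem}\label{thm:blow}
There is a system $\Box\Phi^I=\sum C^I_{JL}Q(\Phi^J,\Phi^L)$ of eleven real equations with constant coefficients which has the following property. For every flat torus $K$ there is a smooth compactly supported $F_1$ such that, for every $\eps>0$, the solution on $\R^{1+1}\times K$ with data $(0,\eps F_1)$ blows up in finite time.
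\end{theorem}

We do not decide what happens for variational equations when $K$ is resonant, and we do not treat data of unbounded support.

\medskip

Let us describe the proof of Theorem \ref{thm:main}. We use the hyperboloids $t^2-x^2=\rho^2$ and measure all derivatives in their orthonormal frame. In this frame a travelling wave does decay, like $\rho^{-1}$. The price is that the coefficients of the equation grow towards the light cone, and the null condition exactly compensates for this growth. There are then three steps.

First we bound high derivatives with a small loss. The boost does not commute well with the equation near a travelling wave, so we couple it to derivatives along $K$ carrying a suitable weight. Next we recover the sharp decay of the non-constant modes from a Hamiltonian system on $K$. The null condition removes the resonances (R3), and the variational structure makes the resonances (R2) conserve every Sobolev norm. Finally we estimate the mean by a weighted energy in the spirit of \cite{LYY} and \cite{Zha}.

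Hyperboloids and normal forms were introduced into the Klein--Gordon problem by Klainerman \cite{K85} and Shatah \cite{Sh}. The reduction to an equation along rays comes from Delort \cite{De} and Lindblad and Soffer \cite{LS}. The use of a resonant system on the compact factor comes from work on the Schr\"odinger equation by Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} and, with small divisors, by Gr\'ebert, Paturel and Thomann \cite{GPT}.

\section{Preliminaries: the geometry of $\R^{1+1}\times K$ and product estimates}

We put $u=t-x$ and $v=t+x$. In the region $u,v>0$ we set
\[
\rho=\sqrt{uv},\qquad\theta=\tfrac12\log(v/u),\qquad\Lambda=\cosh\theta .
\]
Then $t=\rho\Lambda$, and the metric is $-d\rho^2+\rho^2d\theta^2+g_K$. We also use the commuting null vector fields
\[
\pa_+=v\pa_v=\tfrac12(\rho\pa_\rho+\pa_\theta),\qquad
\pa_-=u\pa_u=\tfrac12(\rho\pa_\rho-\pa_\theta).
\]
Integrals over a hyperboloid are taken with respect to $d\theta\,dy$.

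By time reversal it suffices to solve towards the future. We translate time so that the data are given at $t=\rho_0$, where $\rho_0\geq R+1$ is a constant, large in terms of $K$. We use the classical local existence, continuation and domain of dependence theorems for symmetric hyperbolic systems; see for instance \cite{Ho}. By the last of these, $\pa\phi$ is supported in the region where
\begin{equation}\label{support}
u\geq1,\qquad v\geq1,\qquad\text{and hence}\qquad\Lambda\leq\rho .
\end{equation}
The part of this region between $\{t=\rho_0\}$ and $\{\rho=\rho_0\}$ is compact. Given $N$, we may therefore choose $N_0$ so that the solution reaches $\{\rho=\rho_0\}$ and is $O(\eps)$ in $C^{N+1}$ there. We then continue it with $\rho$ as the time variable.

\medskip

We write $\langle f\rangle$ for the mean over $K$, and $f^\perp=f-\langle f\rangle$. The symbol $\pa_y$ denotes the Lie derivative along any member of a fixed basis of the Lie algebra of $\sG$, and $\pa_y^k$ denotes any composition of $k$ of them. Norms are summed over these choices. The operators $\pa_y$ are skew-adjoint and commute with $\nabla$ and $\dv$. For functions and vector fields we have $|\nabla f|\lesssim|\pa_yf|$, since every tangent vector extends to a Killing field whose covariant derivative vanishes at that point. The Poincar\'e inequality $\|f\|_{L^2(K)}\lesssim\|\pa_yf\|_{L^2(K)}$ holds for functions of mean zero and for gradients.

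\medskip

Let
\[
U=(U_0,U_1,U_K)=(\pa_\rho\phi,\ \rho^{-1}\pa_\theta\phi,\ \nabla\phi).
\]
We regard $\cL$ as a function of $(\theta,U)$, denote its quartic Taylor term by $\cL_4$, and put
\[
Z=(\cL_{U_0},U_1,U_K),\qquad Y=(U_0,-\cL_{U_1},-\cL_{U_K}).
\]
The action is $\int\rho\cL\,d\rho\,d\theta\,dy$. The Euler--Lagrange equations and the equality of mixed derivatives give
\begin{equation}\label{system}
\pa_\rho Z+\rho^{-1}Z_\parallel=\cA Y,
\end{equation}
where
\[
Z_\parallel=(Z_0,Z_1,0),\qquad
\cA Y=\big(\rho^{-1}\pa_\theta Y_1+\dv Y_K,\ \rho^{-1}\pa_\theta Y_0,\ \nabla Y_0\big).
\]
The operator $\cA$ is skew-adjoint.

\begin{lemma}\label{lem:structure}
Let $\cL$ be as in \eqref{lagr}, with $G=I+O(|\pa\phi|^2)$. If $\Lambda|Z|$ is small, then $Y=Z+\cN(\theta,Z)$, where $\pa_Z\cN$ is symmetric and
\begin{equation}\label{N}
\cN(\theta,Z)=\Lambda^2\,T(\theta,\Lambda Z)[Z,Z,Z].
\end{equation}
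Here $T$ is a $\sG$-equivariant trilinear map whose derivatives of every order are bounded uniformly in $\theta$. The cubic Taylor term of $\cN$ is $-\pa_U\cL_4(\theta,Z)$.
\end{lemma}

\begin{proof}
With $V=\Lambda U$ we have
\[
\pa_t\phi=V_0-V_1\tanh\theta,\qquad\pa_x\phi=V_1-V_0\tanh\theta,\qquad\nabla\phi=\Lambda^{-1}V_K .
\]
These coefficients are bounded with all their derivatives. Since $Q$ is invariant under boosts,
\[
Q(\phi^I,\phi^J)=\Lambda^{-2}\big(-V_0^IV_0^J+V_1^IV_1^J+V_K^I\cdot V_K^J\big).
\]
Hence $\cL=\Lambda^{-2}\ell(\theta,\Lambda U)$, where $\ell$ is smooth uniformly in $\theta$ and
\[
\ell=\tfrac12(|V_0|^2-|V_1|^2-|V_K|^2)+\ell_4(\theta,V)+O(|V|^5)
\]
with $\ell_4$ quartic. The Legendre transform $h$ of $\ell$ in $V_0$ is also uniformly smooth, and $h=\frac12|V|^2-\ell_4(\theta,V)+O(|V|^5)$. Now $Y$ is the gradient in $Z$ of $\Lambda^{-2}h(\theta,\Lambda Z)$, and Taylor's formula gives the lemma.
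\end{proof}

In particular \eqref{system} is symmetrizable hyperbolic as long as $\Lambda|Z|$ is small. We need the following form of Moser's inequality.

\begin{lemma}\label{lem:product}
Let $\lambda>0$ be a constant and let $\sD$ stand for $\pa_\theta$ or $\lambda\pa_y$. Let $f$ be smooth on $\R\times K$, with $\sD f$ compactly supported. Let $m,N\geq2$, let $0\leq j_i\leq N$, and put $J=j_1+\dots+j_m$. Then, uniformly in $\lambda$,
\[
\Big\|\prod_{i=1}^m|\sD^{j_i}f|\Big\|_2\lesssim
\begin{cases}
\|f\|_\infty^{m-1}\|\sD^Jf\|_2,&J\leq N,\\
\|f\|_\infty^{m-2}\|\sD f\|_\infty\|\sD^Nf\|_2,&J=N+1.
\end{cases}
\]
\end{lemma}

\begin{proof}
The Gagliardo--Nirenberg inequality
\[
\|\sD^jf\|_{2J/j}\lesssim\|f\|_\infty^{1-j/J}\|\sD^Jf\|_2^{j/J}
\]
is proved by integrating by parts along the divergence free fields $\sD$, as in \cite[\S12]{Ha}. Its constant is therefore independent of $\lambda$. With H\"older's inequality it gives the first case.

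In the second case at least two $j_i$ are positive. Put $E=\|\sD^Nf\|_2$. For $j\geq1$ we have both
\[
\|\sD^jf\|_{\frac{2N}{j}}\lesssim\|f\|_\infty^{1-\frac jN}E^{\frac jN},\qquad
\|\sD^jf\|_{\frac{2(N-1)}{j-1}}\lesssim\|\sD f\|_\infty^{1-\frac{j-1}{N-1}}E^{\frac{j-1}{N-1}} .
\]
The total power of $E$ exceeds $1$ if we use the first bound for every differentiated factor. It is at most $1$ if we use the second. We interpolate so that it equals $1$. H\"older's inequality then gives the bound $\|f\|_\infty^a\|\sD f\|_\infty^bE$. Counting factors gives $a+b+1=m$, and counting derivatives gives $b+N=N+1$.
\end{proof}

\begin{lemma}\label{lem:arith}
Every circle, almost every flat torus, almost every rectangular torus, and the round spheres $S^2$ and $S^3$ are non-resonant.
\end{lemma}

\begin{proof}
On a torus the frequencies are $\sqrt{k^TAk}$ with $k\in\mathbb Z^d\setminus\{0\}$. The matrix $A$ ranges over the positive symmetric, or positive diagonal, matrices, with Lebesgue measure. Write $k_i=m_i\nu_i$ with $m_i\geq1$ and $\nu_i$ primitive, and regard $\nu_i^TA\nu_i$ as a linear form in $A$. Two such forms are proportional only if they are equal, and then the two vectors agree up to the signs of their coordinates. Collecting terms, we get
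\[
\Omega=\sum_ln_l\sqrt{q_l(A)},\qquad n_l\in\mathbb Z,
\]
with at most four pairwise non-proportional forms $q_l$.

Suppose that some $n_l\neq0$. On a generic line the functions $\sqrt{q_l}$ are multiples of $\sqrt{1+\beta_ls}$ with distinct $\beta_l$, so they are linearly independent. Hence the product of the sums $\sum\pm n_l\sqrt{q_l}$ over all choices of signs is a nonzero polynomial $\mathcal P(A)$. It has integer coefficients and degree at most $8$. By the Remez inequality \cite{BG}, the set $\{|\mathcal P|<\gamma\}$ has measure $O(\gamma^{1/8})$ in any fixed ball, uniformly over such polynomials. Take $\gamma=(\max|k_i|)^{-8(4d+1)}$ and apply the Borel--Cantelli lemma. The other factors of $\mathcal P$ are $O(\max|k_i|)$. Thus, for almost every $A$, condition (R1) holds for all these quadruples, with $\tau=32d+23$.

Now suppose that all $n_l$ vanish and that (R2) fails. Then the four forms are equal and $\sum\sigma_im_i=0$. Assume that $\sum\sigma_ik_i=0$. If the $\nu_i$ are not all equal, some coordinate takes both signs among them and splits them into two groups. The sum $\sum\sigma_im_i$ then vanishes on each group, which gives (R2). So the $\nu_i$ are equal, and (R3) holds. All circles are related by scaling, so all are non-resonant.

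On $S^2$ and on $S^3$, after scaling, the frequencies are among the numbers $\sqrt{j^2-1}$ with $j\geq2$ an integer. A nonzero $\Omega$ is an algebraic integer of degree at most $16$ whose conjugates are $O(\max\mu_i)$. So it satisfies (R1) with $\tau=15$.

If $\Omega=0$, write $\sqrt{j^2-1}=m\sqrt q$ with $q$ squarefree. The terms with a given $q$ sum to zero. By the theory of Pell's equation, $j+m\sqrt q$ is a positive power of a fundamental unit $\omega_q\geq2+\sqrt3$. Thus the frequencies in question are among the numbers $\sinh(l\log\omega_q)$, $l\geq1$, each of which is more than three times the preceding one. The occurrences of the largest frequency must therefore cancel among themselves, and so on downwards. This is (R2).
\end{proof}

\section{The proof of the main theorem}

We first remove the quadratic nonlinearity when $n=1$. We use a change of variables of the kind that relates membranes to the Chaplygin gas \cite{BH}. Let $G(p)=1+c\cdot p+O(|p|^2)$. By invariance $c$ is a constant vector field, with no component along $K$ if $K$ is a sphere. Define $\tilde\phi$ by
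\[
X=\tilde X+c\,\tilde\phi(\tilde X),\qquad\phi(X)=\tilde\phi(\tilde X),
\]
where $X=(t,x,y)$. If $\tilde p=\pa\tilde\phi$ is uniformly small, this is a diffeomorphism with Jacobian $1+c\cdot\tilde p$, and $\pa\phi=\tilde p/(1+c\cdot\tilde p)$. The action keeps the form \eqref{lagr}, with
\[
\tilde G(\tilde p)=\frac1{1+c\cdot\tilde p}\,G\Big(\frac{\tilde p}{1+c\cdot\tilde p}\Big)=1+O(|\tilde p|^2).
\]
Transforming the local solution gives small compactly supported data for $\tilde\phi$. If $\tilde\phi$ is global and satisfies \eqref{decay}, then $|\tilde\phi|\lesssim\eps(1+||\tilde t|-|\tilde x||)$. The weights in \eqref{decay} are then comparable at $X$ and $\tilde X$, so $\phi$ is global and satisfies \eqref{decay} too. We may therefore assume that Lemma \ref{lem:structure} applies.

\medskip

We decompose
\[
Z=P+W,\qquad P=(\langle Z_0\rangle,\langle Z_1\rangle,0),\qquad w=\phi^\perp .
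\]
Thus $W_1=\rho^{-1}\pa_\theta w$ and $W_K=\nabla w$. We fix $\eta=1/100$. We choose $N\geq20$ large in terms of $K$, then $\delta>0$ small, and finally $\eps_0$. Implicit constants may depend on $\delta$, but not on $\eps$ or on the time of existence.

We argue by continuity. Assume that for $\rho_0\leq\rho\leq\rho_1$ the solution exists and satisfies
\begin{align}
|P|+|\pa_\theta P|&\leq\sqrt\eps\,\rho^{-1},\label{B1}\\
|W|+|\pa_yW|+\rho^{-\delta}|\pa_\theta W|&\leq\sqrt\eps\,\rho^{-1/2}\Lambda^{-2}.\label{B2}
\end{align}
We will show that both bounds hold with $C\eps$ in place of $\sqrt\eps$.

The weight and the norm for the high derivatives are
\begin{equation}\label{norm}
\lambda=\rho^\delta+\delta\Lambda,\qquad
\|Z\|_N^2=\sum_{j+k\leq N}\int\lambda^{2k}|\pa_\theta^j\pa_y^kZ|^2 .
\end{equation}
By \eqref{support}, $1\leq\lambda\leq2\rho$ on the support of $Z$.

\begin{lemma}\label{lem:energy}
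Under \eqref{B1} and \eqref{B2}, we have $\|Z\|_N\lesssim\eps\rho^{-1/2+\eta}$.
\end{lemma}

\begin{proof}
Let a dot denote the action of one operator $\pa_\theta^j\pa_y^k$ with $j+k\leq N$. Put $S=I+\pa_Z\cN$ and $\cR=\dot Y-S\dot Z$. Then
\begin{equation}\label{commuted}
\pa_\rho\dot Z+\rho^{-1}\dot Z_\parallel=\cA(S\dot Z)+\cA\cR .
\end{equation}

\noindent{\bf Step 1: the nonlinear terms.} With $\sD=(\pa_\theta,\lambda\pa_y)$, the assumptions give
\begin{align*}
\Lambda|Z|&\lesssim M_1:=\sqrt\eps\,\big(\Lambda\rho^{-1}+\Lambda^{-1}\rho^{-1/2}\big),\\
\Lambda\lambda^{-1}\big(|Z|+|\sD Z|\big)&\lesssim M_2:=\sqrt\eps\,\big(\rho^{-1}+\Lambda^{-1}\rho^{-1/2}\big).
\end{align*}
Here we used $\lambda\geq\delta\Lambda$ for $P$ and $\lambda\geq\rho^\delta$ for $W$. By \eqref{support}, $M_1\lesssim\sqrt\eps$ and $M_1M_2\lesssim\eps/\rho$. Since $\lambda\leq2\rho$, we also have $|\cA f|\lesssim\lambda^{-1}|\sD f|$. So \eqref{system} gives $\Lambda|\pa_\rho Z|\lesssim M_2$, and \eqref{N} gives
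\begin{equation}\label{Sbound}
|S-I|\lesssim\eps,\qquad|\pa_\rho S|\lesssim\eps/\rho .
\end{equation}

By \eqref{N} and the chain rule, $\cR$ is a sum of terms of the following kind. Each is a bounded coefficient times $\Lambda^{m-1}$ times a product of $m\geq3$ derivatives of $Z$. Together these factors carry exactly $k$ derivatives $\pa_y$ and at most $j$ derivatives $\pa_\theta$. No factor carries more than $N-1$ derivatives, because we subtracted $S\dot Z$. Hence $\lambda^k|\cA\cR|$ is bounded by a sum of terms
\[
\lambda^{-1}\Lambda^{m-1}\prod_{i=1}^m|\sD^{j_i}Z|,\qquad m\geq3,\quad j_i\leq N,\quad\sum j_i\leq N+1,
\]
where $\lambda$ is treated as a constant inside $\sD^{j_i}$.

On a unit interval in $\theta$, the functions $\lambda$, $\Lambda$, $M_1$ and $M_2$ are comparable to constants. We apply Lemma \ref{lem:product} to $Z$ times a cutoff adapted to this interval, and sum the squares over the intervals. The same argument applies to $\cR$ itself. We obtain
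\begin{equation}\label{Rbound}
\|\lambda^k\cA\cR\|_2\lesssim\eps\rho^{-1}\|Z\|_N,\qquad\|\lambda^k\cR\|_2\lesssim\eps\|Z\|_N .
\end{equation}

\noindent{\bf Step 2: the energy identity.} Call a term \emph{admissible} if it is bounded by
\[
\big(C_N\delta+C\eps+C\rho^{-1}\big)\rho^{-1}\|Z\|_N^2,
\]
where $C_N$ does not depend on $\delta$. Terms in which $\pa_\rho$ falls on $\lambda$ are admissible, since $0\leq\pa_\rho\lambda\leq\delta\lambda/\rho$. Next,
\[
\int\lambda^{2k}S\dot Z\cdot\cA(S\dot Z)=-\frac1\rho\int\pa_\theta(\lambda^{2k})\,(S\dot Z)_0\cdot(S\dot Z)_1 .
\]
This vanishes if $k=0$. If $k\geq1$, we may replace $S$ by $I$ with an admissible error. We have $|\pa_\theta\lambda|\leq\delta\Lambda\leq\delta\rho$. Since $Z_1=\rho^{-1}\pa_\theta\phi$ and $Z_K=\nabla\phi$, we also have
\[
|\dot Z_1|\leq C_N\rho^{-1}|\pa_\theta^{j+1}\pa_y^{k-1}Z_K| .
\]
So this term is admissible as well. By \eqref{commuted}--\eqref{Rbound}, modulo admissible terms,
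\[
\frac{d}{d\rho}\,\frac12\int\lambda^{2k}S\dot Z\cdot\dot Z=-\frac1\rho\int\lambda^{2k}\big(|\dot Z_0|^2+|\dot Z_1|^2\big).
\]
We next use $\pa_\rho\dot w=\dot Y_0^\perp$, the equation for $\dot Z_0$ and one integration by parts. Again modulo admissible terms,
\[
\frac{d}{d\rho}\,\frac1{2\rho}\int\lambda^{2k}\dot w\cdot\dot Z_0=\frac1{2\rho}\int\lambda^{2k}\big(|\dot W_0|^2-|\dot W_1|^2-|\dot Z_K|^2\big).
\]
The sum of the two right hand sides is at most $-\frac1{2\rho}\int\lambda^{2k}|\dot Z|^2$. Define
\begin{equation}\label{E}
E=\frac12\sum_{j+k\leq N}\int\lambda^{2k}\big(S\dot Z\cdot\dot Z+\rho^{-1}\dot w\cdot\dot Z_0\big).
\end{equation}
By the Poincar\'e inequality, $E=\frac12(1+O(\eps+\rho^{-1}))\|Z\|_N^2$. This is comparable to $\|Z\|_N^2$ because $\rho_0$ is large. We have shown that
\[
\rho E'\leq\big(-1+C_N\delta+C\eps+C\rho^{-1}\big)E .
\]
We choose $\delta$ with $C_N\delta\leq\eta$, and then $\eps_0$ with $C\eps_0\leq\eta$. Gronwall's inequality finishes the proof.
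\end{proof}

We write $f=\cO(\rho^{-a})$ if
\begin{equation}\label{Onot}
|\pa_\theta^j\pa_y^kf|\lesssim\eps\rho^{-a}\Lambda^{-m}\qquad\text{for }j\leq1\text{ and }k,m\leq N_1 .
\end{equation}
The integer $N_1$ may decrease from line to line, but it tends to infinity with $N$.

Each use of the Poincar\'e inequality on $W$ gains a factor $\lambda^{-1}\lesssim\Lambda^{-1}$ in \eqref{norm}. Hence Lemma \ref{lem:energy} and the Sobolev inequality give
\begin{equation}\label{Wpt}
\pa_\theta^jw,\ \pa_\theta^jW=\cO(\rho^{-1/2+\eta}),\qquad|\pa_\theta^jP|\lesssim\eps\rho^{-1/2+\eta}\qquad(j\leq2).
\end{equation}
Let $\cN^*=\cN(\theta,Z)-\cN(\theta,P)$. Every term of $\cN^*$ has at least three factors. One of them is $W$, which absorbs all powers of $\Lambda$. After we subtract the cubic term in $W$, every term has in addition a factor $P$ or a fourth factor. By \eqref{Wpt} and \eqref{B1},
\begin{equation}\label{Npt}
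\cN^*,\ \pa_\theta\cN^*=\cO(\rho^{-3/2+3\eta}),\qquad
\cN^*=-\pa_U\cL_4(\theta,W)+\cO(\rho^{-2+4\eta}).
\end{equation}

\begin{lemma}\label{lem:osc}
Under \eqref{B1} and \eqref{B2}, the bound \eqref{B2} holds with $C\eps$ in place of $\sqrt\eps$.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1: a Hamiltonian system on $K$.} The section $\cN(\theta,P)$ is invariant under $\sG$. So \eqref{system} gives
\begin{align*}
\pa_\rho w&=W_0+(\cN_0^*)^\perp,\\
\pa_\rho W_0+\rho^{-1}W_0&=\Delta w+\dv\cN_K^*+\rho^{-2}\pa_\theta^2w+\rho^{-1}\pa_\theta(\cN_1^*)^\perp .
\end{align*}
Put $\psi=\rho^{1/2}w$ and $\chi=\rho^{1/2}W_0+\frac12\rho^{-1/2}w$. For functions of mean zero define
\[
H(\psi,\chi)=-\int_K\cL_4\big(\theta,(\chi,0,\nabla\psi)\big)\,dy .
\]
By \eqref{Wpt}, \eqref{Npt} and the identity $W_1=\rho^{-1}\pa_\theta w$,
\begin{equation}\label{ham}
\begin{split}
\pa_\rho\psi&=\chi+\rho^{-1}\frac{\delta H}{\delta\chi}+\cO(\rho^{-7/5}),\\
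\pa_\rho\chi&=\Delta\psi-\rho^{-1}\frac{\delta H}{\delta\psi}+\cO(\rho^{-7/5}).
\end{split}
\end{equation}
Let a subscript $\mu$ denote the projection onto the eigenspace of frequency $\mu$. Set
\[
a_\mu=e^{i\mu\rho}(2\mu)^{-1/2}(\mu\psi_\mu+i\chi_\mu),\qquad a=\sum_\mu a_\mu,\qquad a^+=a,\quad a^-=\bar a .
\]
Then \eqref{ham} becomes $i\pa_\rho a=\rho^{-1}\pa_{\bar a}H+\cO(\rho^{-7/5})$, where
\[
H=\sum_{\sigma,\mu}e^{-i\Omega\rho}H_{\sigma\mu}\big[a^{\sigma_1}_{\mu_1},a^{\sigma_2}_{\mu_2},a^{\sigma_3}_{\mu_3},a^{\sigma_4}_{\mu_4}\big],\qquad\Omega=\sum_i\sigma_i\mu_i .
\]
In particular $a=\cO(\rho^\eta)$ and $\pa_\rho a=\cO(\rho^{-1+3\eta})$.

We take the multilinear forms $H_{\sigma\mu}$ symmetric under simultaneous permutations of indices and arguments. By the Sobolev inequality on $K$, these forms and their $\theta$-derivatives have norm at most $C\Lambda^2(\max\mu_i)^{C_d}$ on $L^2(K)$. By $\sG$-invariance they vanish unless the two largest frequencies are comparable. There are $O(\mu^d)$ frequencies below $\mu$. Thus all sums below converge, with a loss of derivatives which depends only on $K$.

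\medskip

\noindent{\bf Step 2: the resonant system.} In case (R3) we have $H_{\sigma\mu}=0$. To see this, expand the arguments in exponentials. Only wave vectors with $\sum\sigma_ik_i=0$ contribute. The four covectors $(-|k_i|,0,k_i)$ are then parallel and null, while every term of $\cL_4$ contains a factor $Q$.

We remove the terms (R1) by setting
\[
b=a-\rho^{-1}\sum_{\rm(R1)}\Omega^{-1}e^{-i\Omega\rho}\,\pa_{\bar a}H_{\sigma\mu}\big[a^{\sigma_1}_{\mu_1},\dots,a^{\sigma_4}_{\mu_4}\big].
\]
The divisors cost $\tau$ derivatives, so $b-a=\cO(\rho^{-1+3\eta})$. When $\pa_\rho$ falls on $\rho^{-1}$ or on a factor $a$ in this sum, the result is $\cO(\rho^{-2+5\eta})$. Replacing $a$ by $b$ in the remaining cubic terms causes an error of the same size. Therefore
\begin{equation}\label{res}
i\pa_\rho b=\rho^{-1}\pa_{\bar b}H^\sharp(b)+\cO(\rho^{-7/5}),
\end{equation}
where $H^\sharp$ is the sum of the terms (R2). It is real valued.

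\medskip

\noindent{\bf Step 3: conservation laws.} Let $|b|_s^2=\sum_\mu\mu^{2s}\|b_\mu\|_{L^2(K)}^2$. In $\pa_\rho|b|_s^2$, each term of $H^\sharp$ appears multiplied by $\sum_i\sigma_i\mu_i^{2s}$, which vanishes by (R2). Hence for any fixed $s$, if $N$ is large enough,
\begin{equation}\label{bsharp}
|b|_s\lesssim\eps\Lambda^{-2}.
\end{equation}

Now let $b'=\pa_\theta b$ and $s=d+3$, and differentiate \eqref{res} in $\theta$. Up to numerical factors and complex conjugations of the arguments, the contributions of $H^\sharp$ to $\rho\,\pa_\rho|b'|_s^2$ are
\begin{gather*}
\sum_{\rm(R2)}(\sigma_1\mu_1^{2s}+\sigma_2\mu_2^{2s})\,H_{\sigma\mu}[b'_{\mu_1},b'_{\mu_2},b_{\mu_3},b_{\mu_4}],\\
\sum_{\rm(R2)}\sigma_1\mu_1^{2s}\,(\pa_\theta H_{\sigma\mu})[b'_{\mu_1},b_{\mu_2},b_{\mu_3},b_{\mu_4}].
\end{gather*}
In the first sum, the terms in which the indices $1$ and $2$ are paired vanish. In every other term of either sum, each frequency is also the frequency of an undifferentiated factor $b$. So \eqref{bsharp}, with a larger index, absorbs all powers of the frequencies. We find
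\[
\pa_\rho|b'|_s\lesssim\eps^2\rho^{-1}\big(|b'|_s+\eps\Lambda^{-2}\big)+\eps\rho^{-7/5}\Lambda^{-2}.
\]
For small $\eps$ this gives $|b'|_s\lesssim\eps\rho^{\delta}\Lambda^{-2}$.

The same two bounds hold for $a$. The Sobolev inequality on $K$ now gives the claim for $W_0$ and $W_K$. For $W_1$ it follows from \eqref{Wpt}.
\end{proof}

\begin{lemma}\label{lem:mean}
Under \eqref{B1} and \eqref{B2}, the bound \eqref{B1} holds with $C\eps$ in place of $\sqrt\eps$.
\end{lemma}

\begin{proof}
Let $q=q_u\,du+q_v\,dv$ be the $\R^n$-valued one-form on $\R^{1+1}$ whose components in the frame $(\pa_\rho,\rho^{-1}\pa_\theta)$ are
\[
q_0=P_0+\cN_0(\theta,P),\qquad q_1=P_1 .
\]
Thus $q$ is the value of $U$ which corresponds to $Z=P$. By \eqref{Npt}, the means of the first two equations of \eqref{system} say that the divergence of $\pa\cL/\pa q$ and the curl of $q$ are both $\cO(\rho^{-9/4})$. In null coordinates,
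\begin{equation}\label{divcurl}
\pa_u\cL_{q_u}+\pa_v\cL_{q_v}=\cO(\rho^{-9/4}),\qquad\pa_vq_u-\pa_uq_v=\cO(\rho^{-9/4}),
\end{equation}
where $\cL(q)=2\sum G_{IJ}(q)\,q_u^Iq_v^J$. Put
\[
\pi_-=uq_u=\tfrac\rho2(q_0-q_1),\qquad\pi_+=vq_v=\tfrac\rho2(q_0+q_1).
\]
By \eqref{B1} and Lemmas \ref{lem:product} and \ref{lem:energy},
\begin{equation}\label{pibd}
\|\pi_\pm\|_{C^1_\theta}\lesssim\sqrt\eps,\qquad\|\pi_\pm\|_{H^N_\theta}\lesssim\eps\rho^{1/2+\eta}.
\end{equation}
Multiplying \eqref{divcurl} by $uv=\rho^2$, we obtain $\pa_+\pi_--\pa_-\pi_+=\cO(\rho^{-1/4})$ and
\begin{equation}\label{pieq}
A\,\pa_-\pi_++B_+(\pa_+\pi_+-\pi_+)+B_-(\pa_-\pi_--\pi_-)=\cO(\rho^{-1/4}).
\end{equation}
The coefficients are the symmetric matrices
\[
A=\cL_{q_uq_v}+\cL_{q_vq_u},\qquad B_+=\frac uv\,\cL_{q_vq_v},\qquad B_-=\frac vu\,\cL_{q_uq_u}.
\]
Since $\cL(q)$ vanishes when $q_u=0$ and when $q_v=0$, we can write
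\begin{equation}\label{Bpm}
B_+=\beta_+(q)[\pi_-/v],\qquad B_-=\beta_-(q)[\pi_+/u],
\end{equation}
with linear maps $\beta_\pm$ depending smoothly on $q$. As $\pa_+-\pa_-=\pa_\theta$, equation \eqref{pieq} implies
\begin{equation}\label{pieq2}
\begin{split}
(A+B_++B_-)\,\pa_-\pi_+={}&B_+(\pi_+-\pa_\theta\pi_+)\\
&+B_-(\pi_-+\pa_\theta\pi_-)+\cO(\rho^{-1/4}).
\end{split}
\end{equation}
It follows that $\pa_+\pi_\pm$ and $\pa_-\pi_\pm$ are $O(\sqrt\eps)$. Since $u,v\geq1$, the matrices $A-4I$ and $B_\pm$, and their derivatives along $\pa_\pm$, are $O(\sqrt\eps)$ too.

We multiply \eqref{pieq} by $2e^{2\theta}\pi_+$. Using $\pa_-e^{2\theta}=-e^{2\theta}$ and $|B_-|\lesssim|\pi_+|$, we get
\[
\pa_-\big(e^{2\theta}A\pi_+\cdot\pi_+\big)+\pa_+\big(e^{2\theta}B_+\pi_+\cdot\pi_+\big)+e^{2\theta}|\pi_+|^2\leq C\eps^2\rho^{-1/2}\Lambda^{-2}.
\]
Integrating with respect to $d\theta\,d\rho/\rho$ gives $\|e^\theta\pi_+\|_2\lesssim\eps$. In the same way $\|e^{-\theta}\pi_-\|_2\lesssim\eps$. Since $1/u=e^\theta/\rho$ and $1/v=e^{-\theta}/\rho$, this means
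\[
\|\pi_+/u\|_2+\|\pi_-/v\|_2\lesssim\eps\rho^{-1}.
\]
By \eqref{pibd} these two functions are $O(\eps\rho)$ in $H^N_\theta$. By interpolation they are $O(\eps\rho^{-1+4/N})$ in $H^2_\theta$. So \eqref{Bpm} gives $\|B_\pm\|_{C^1_\theta}\lesssim\eps\rho^{-1+4/N}$.

We insert this bound and \eqref{pibd} in \eqref{pieq2}. Because $N\geq20$,
\[
\|\pa_-\pi_+\|_{C^1_\theta}+\|\pa_+\pi_-\|_{C^1_\theta}\lesssim\eps\rho^{-1/4}.
\]
The right hand side is integrable with respect to $d\rho/\rho$. Integration along null lines gives $\|\pi_\pm\|_{C^1_\theta}\lesssim\eps$. Finally, $\cN(\theta,P)$ is $O(\eps^{3/2}/\rho)$ in $C^1_\theta$ by \eqref{B1} and \eqref{support}. The lemma follows.
\end{proof}

For small $\eps$, Lemmas \ref{lem:osc} and \ref{lem:mean} strictly improve \eqref{B1} and \eqref{B2}. These bounds keep $\Lambda|Z|$ small, and Lemma \ref{lem:energy} keeps the $H^N$ norm finite. So the solution continues smoothly for all $\rho\geq\rho_0$. Moreover,
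\[
|\nabla\phi|\lesssim\eps\rho^{-1/2}\Lambda^{-2},\qquad
|\pa\phi|\lesssim\Lambda|Z|\lesssim\eps\Lambda\rho^{-1}+\eps\rho^{-1/2}\Lambda^{-1}.
\]
Since $t=\rho\Lambda$ and $2\Lambda/\rho=1/u+1/v$, this is \eqref{decay}. Theorem \ref{thm:main} is proved.

\section{The proof for maps into a compact manifold}

The Lagrangian \eqref{lagrM} is invariant under boosts, so no powers of $\Lambda$ appear in the equations. The new difficulty is that the coefficients depend on $\phi$, which does not decay. We therefore expand around a moving point of $M$.

As long as $\nabla\phi$ is small, $\phi(\rho,\theta,\cdot)$ has a Riemannian centre of mass $p(\rho,\theta)$, depending smoothly on $(\rho,\theta)$ \cite{Ka}. This means that
\[
\phi=\exp_pw,\qquad w\in T_pM,\qquad\langle w\rangle=0 .
\]
Let $D$ be the connection on $p^*TM$. In this section we put
\[
P=(\pa_\rho p,\ \rho^{-1}\pa_\theta p,\ 0),\qquad W=(D_\rho w,\ \rho^{-1}D_\theta w,\ \nabla w).
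\]
The symbol $\cC_m$ denotes any smooth $\sG$-equivariant function of $(p,w,P,W)$ which vanishes to order $m$ in $(w,P,W)$, or the mean of such a function.

\medskip

\noindent{\bf Step 1: the equations.} We identify $T_\phi M$ with $T_pM$ by parallel transport along the short geodesic. By the Jacobi equation, the frame components of $d\phi$ are
\[
U_\alpha=J_1(p,w)P_\alpha+J_2(p,w)W_\alpha,\qquad J_1,J_2=I+O(|w|^2).
\]
The connection of $\phi^*TM$ becomes $D+\cC_2$, since the difference is an integral of the curvature against $w$ and a Jacobi field. Also $\cL=\frac12(|U_0|^2-|U_1|^2-|U_K|^2)+O(|U|^4)$. Defining $Z$ and $Y$ as before, and using $D_\theta$ in $\cA$, we obtain
\begin{equation}\label{systemM}
\begin{gathered}
D_\rho Z+\rho^{-1}Z_\parallel=\cA Y+\cC_3,\\
Y=Z+\cN(p,w,Z),\qquad Z=P+W+\cC_3 .
\end{gathered}
\end{equation}
Here $\cN=O(|Z|^3)$, and $\pa_Z\cN$ is symmetric.

We need two more consequences of the variational principle. As a function of $(p,w,P,W)$,
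\[
\cL=-\tfrac12(P+W)^\alpha\cdot(P+W)_\alpha+\cL',\qquad\cL'=\cC_4 .
\]
First we vary $w$ among functions of mean zero. With $\Pi=W_0+(\cL'_{W_0})^\perp$ this gives
\begin{equation}\label{weq}
\begin{split}
D_\rho\Pi+\rho^{-1}\Pi={}&\Delta w+\rho^{-2}D_\theta^2w\\
&+\big(\cL'_w-\dv\cL'_{W_K}-\rho^{-1}D_\theta\cL'_{W_1}\big)^\perp .
\end{split}
\end{equation}
Next we vary $p$ in a direction $\xi$ and transport $w$ in parallel. The variations of $P_\alpha$ and $W_\alpha$ are $D_\alpha\xi$ and $\mathrm{Rm}(\xi,P_\alpha)w$, where $\mathrm{Rm}$ is the curvature of $M$. Put $\zeta_0=\rho(P_0+\langle\cL'_{P_0}\rangle)$ and $\zeta_1=\rho P_1$. The resulting equation and the identity $D_\rho\pa_\theta p=D_\theta\pa_\rho p$ read
\begin{equation}\label{zeta}
\begin{gathered}
\rho D_\rho\zeta_0=D_\theta(\zeta_1+\rho\,\cC_3)+\rho^2\cS,\qquad
\rho D_\rho\zeta_1=D_\theta(\zeta_0+\rho\,\cC_3),\\
\cS=\cC_4+\cC_2P .
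\end{gathered}
\end{equation}
The point is that the terms cubic in $(w,W)$ occur only under $D_\theta$ or inside $\zeta_0$.

We now assume, on an interval $[\rho_0,\rho_1]$, that
\begin{equation}\label{BM}
\begin{gathered}
|P|\leq\sqrt\eps\,\rho^{-1},\\
|W|+|\pa_yW|+\rho^{-\delta}\big(|D_\theta W|+|D_\theta P|\big)\leq\sqrt\eps\,\rho^{-1/2}\Lambda^{-1/8}.
\end{gathered}
\end{equation}

\medskip

\noindent{\bf Step 2: the energy.} We use the norm \eqref{norm} with $\lambda=\rho^\delta$ and with $D_\theta$ in place of $\pa_\theta$. Put
\[
X=\rho^{1/2}\|Z\|_N+\|\zeta\|_{H^{N-1}_\theta},\qquad\kappa=(\eps/\rho)^{1/2}.
\]
For fixed $\rho$, trivialize $p^*TM$ by an orthonormal frame $r(\theta)$ which is parallel in $\theta$. Then $D_\theta=\pa_\theta$, and the coefficients become smooth functions on the compact frame bundle, which we embed in a Euclidean space. The derivative $\pa_\theta r$ is a smooth function of $r$ applied to $\zeta_1$. Since $|\zeta_1|\leq1$, Lemma \ref{lem:product} gives $\|\pa_\theta r\|_{H^{N-1}}\lesssim X$.

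We apply Lemma \ref{lem:product} to $f=(Z,w,P,W,\kappa r)$. By \eqref{BM}, $\|f\|_\infty\lesssim\kappa$ and $\|\sD f\|_\infty\lesssim\lambda\kappa$. Hence
\[
\|\cC_m\|_N\lesssim\kappa^{m-1}\big(\|(w,P,W)\|_N+\rho^{-1/2}X\big).
\]
By orthogonality and the Poincar\'e inequality, $\|(w,P,W)\|_N\lesssim\|P+W\|_N$. We use $P+W=Z+\cC_3$ and absorb the small term. Since also $\rho P=\zeta+\rho\,\cC_3$, we get
\begin{equation}\label{tameM}
\begin{gathered}
\|(w,P,W)\|_N+\|\rho^{1/2}P\|_{H^{N-1}}\lesssim\rho^{-1/2}X,\\
\|\cC_m\|_N\lesssim\kappa^{m-1}\rho^{-1/2}X .
\end{gathered}
\end{equation}
As $|\rho^{1/2}P|\leq\kappa$, we may include $\rho^{1/2}P$ in $f$ whenever at most $N-1$ derivatives occur. This applies to $\cS$. It also applies to commutators, because $[D_\rho,D_\theta]=\mathrm{Rm}(\rho^{1/2}P_0,\rho^{1/2}P_1)$. For $j+k\leq N$ and $l\leq N-1$ we obtain
\begin{equation}\label{commM}
\begin{gathered}
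\|\rho^2\cS\|_{H^{N-1}}+\big\|\rho[D_\rho,D_\theta^l]\zeta\big\|_2\lesssim\eps X,\\
\big\|\lambda^k[D_\rho,D_\theta^j]\pa_y^k(Z,w)\big\|_2\lesssim\eps\rho^{-3/2}X .
\end{gathered}
\end{equation}

Define $S$ and $\cR$ as in Lemma \ref{lem:energy}. Then $|S-I|+|D_\rho S|\lesssim\kappa^2$. In $\lambda^k\cA\cR$, the terms with at most $N$ derivatives on each factor are $O(\kappa^2\rho^{-1/2}X)$ in $L^2$, by Lemma \ref{lem:product} and the bound $|\cA f|\lesssim\lambda^{-1}|\sD f|$. In the remaining terms all $N+1$ derivatives fall on $w$ or on $r$, and the coefficient is $O(\kappa^3)$. The derivative coming from $\cA$ turns $w$ into $W$, and turns $r$ into a smooth function of $r$ applied to $P_1$. So \eqref{tameM} gives the same bound for these terms.

We can now repeat Step 2 of Lemma \ref{lem:energy} for the energy \eqref{E}. There is no flux term, since $\lambda$ does not depend on $\theta$. The new errors come from the commutators and from the terms $\cC_3$ in \eqref{systemM}, and they are bounded by \eqref{tameM} and \eqref{commM}. The result is
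\[
\rho\,(\rho E)'\leq\big(C_N\delta+C\eps+C\rho^{-1}\big)X^2 .
\]
Next we apply up to $N-1$ derivatives $D_\theta$ to \eqref{zeta}. The terms $D_\theta(\rho\,\cC_3)$ may be treated as sources, by \eqref{tameM}. The $L^2$ estimate and \eqref{commM} give
\[
\rho\,\frac{d}{d\rho}\|\zeta\|_{H^{N-1}}^2\lesssim\eps X^2 .
\]
The sum $\rho E+\|\zeta\|^2_{H^{N-1}}$ is comparable to $X^2$. So for small $\delta$ and $\eps$ we have $X\lesssim\eps\rho^\eta$. In particular
\begin{equation}\label{PM}
|D_\theta^jP|\lesssim\eps\rho^{-1+\eta}\qquad(j\leq2).
\end{equation}

\medskip

\noindent{\bf Step 3: the non-constant modes.} We use the notation \eqref{Onot} with $m=0$. By Step 2, the bounds \eqref{Wpt} hold. Put $\psi=\rho^{1/2}w$ and $\chi=\rho^{1/2}\Pi+\frac12\rho^{-1/2}w$. By \eqref{weq} and \eqref{PM}, they satisfy \eqref{ham} with $D_\rho$ in place of $\pa_\rho$. Now $-H$ is the integral over $K$ of the quartic Taylor term of $\cL'$, evaluated at $w=\psi$, $P=0$ and $W=(\chi,0,\nabla\psi)$. By \eqref{lagrM}, each of its terms contains a factor $Q$.

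Steps 2 and 3 of Lemma \ref{lem:osc} therefore apply, with two additional terms. First, the coefficients of $H$ are tensors at $p$. Their derivatives along $D_\rho$ are $\cO(\rho^{-1+\eta})$, which adds an error $\cO(\rho^{-2+4\eta})$ to \eqref{res}. Their derivatives along $D_\theta$ are bounded. Second, the equation for $D_\theta b$ contains $[D_\rho,D_\theta]b$, whose norm is $O(\eps\rho^{-1}|b|_s)$.

All errors vanish unless $\Lambda\leq\rho$, and then $\rho^{-7/5}\leq\rho^{-5/4}\Lambda^{-1/8}$. We conclude that
\[
|b|_s\lesssim\eps\Lambda^{-1/8},\qquad|D_\theta b|_{d+3}\lesssim\eps\rho^\delta\Lambda^{-1/8}.
\]
Together with \eqref{PM}, this gives the second bound of \eqref{BM} with $C\eps$ in place of $\sqrt\eps$.

\medskip

\noindent{\bf Step 4: the centre of mass.} By \eqref{BM} we have $|\rho^2\cS|\lesssim\eps^{3/2}\Lambda^{-1/4}$ and $|D_\theta(\rho\,\cC_3)|\lesssim\eps\rho^{-1/4}$. So \eqref{zeta} gives
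\[
\big|(\rho D_\rho\mp D_\theta)(\zeta_0\pm\zeta_1)\big|\lesssim\eps\big(\rho^{-1/4}+\Lambda^{-1/4}\big).
\]
Along a null line $|d\theta|=d\rho/\rho$, so the integral of the right hand side is $O(\eps)$. Hence $|\zeta|\lesssim\eps$ and $|P|\lesssim\eps/\rho$. Both bounds in \eqref{BM} are improved, and Theorem \ref{thm:maps} follows by continuity.

\section{The proof of blow-up}

Without a variational structure, the resonances (R2) can increase amplitudes. Small data blow-up for Klein--Gordon systems in one dimension was shown by Keel and Tao \cite{KT}, and a linear instability of plane waves under the null condition was found by Anderson and Zbarsky \cite{AZ}. Here we produce resonant growth from the form $Q$ alone, and convert it into blow-up by Nirenberg's substitution $e^{-z}$.

Let $\Phi_1,\Phi_3,\Phi_4,\Phi_6$ be complex and let $\Phi_2,\Phi_5,z$ be real. We extend $Q$ bilinearly and consider
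\begin{equation}\label{blowsys}
\begin{aligned}
\Box\Phi_1&=0,&\Box\Phi_2&=2Q(\Phi_1,\overline{\Phi_1}),\\
\Box\Phi_3&=2Q(\Phi_1,\Phi_1),&\Box\Phi_4&=Q(\Phi_1,\Phi_2),\\
\Box\Phi_5&=2\operatorname{Re}Q(\overline{\Phi_1},\Phi_4)+\tfrac12Q(\Phi_2,\Phi_2),\\
\Box\Phi_6&=2Q(\Phi_1,\Phi_4)+\tfrac12Q(\Phi_2,\Phi_3),\\
\Box z&=Q(z,z)+Q(\Phi_5,\Phi_5)-Q(\Phi_6,\overline{\Phi_6}).
\end{aligned}
\end{equation}
By scaling we may assume that $K$ has a wave vector $k$ with $|k|=1$. Fix a nonzero function $h\geq0$ in $C_c^\infty(\R)$. At $t=\rho_0$ we take $\pa_t\Phi_1=\eps h(x)e^{ik\cdot y}$, and all other data zero. Suppose that the solution is smooth for all $t\geq\rho_0$.

Let $\alpha(t,x)$ and $\gamma(t,x)$ solve
\[
(\pa_t^2-\pa_x^2+1)\alpha=0,\qquad(\pa_t^2-\pa_x^2+1)\gamma=2\alpha(\alpha_t^2-\alpha_x^2),
\]
with data $(0,\eps h)$ and $(0,0)$. By the identity $\Box(fg)=f\Box g+g\Box f+2Q(f,g)$ and uniqueness,
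\begin{gather*}
\Phi_1=\alpha e^{ik\cdot y},\qquad\Phi_2=\alpha^2,\qquad\Phi_3=\alpha^2e^{2ik\cdot y},\\
\Phi_4=\gamma e^{ik\cdot y},\qquad\Phi_5=\alpha\gamma,\qquad\Phi_6=\alpha\gamma e^{2ik\cdot y}.
\end{gather*}
Hence $Q(\Phi_6,\overline{\Phi_6})-Q(\Phi_5,\Phi_5)=4(\alpha\gamma)^2$. So $z$ does not depend on $y$, and
\begin{equation}\label{zeq}
z_{uv}=z_uz_v+(\alpha\gamma)^2,\qquad(e^{-z})_{uv}=-(\alpha\gamma)^2e^{-z}.
\end{equation}

\begin{lemma}\label{lem:growth}
The integrals of $(\alpha\gamma)^2\,du\,dv$ over $[T,2T]\times[T/2,T]$ and over $[T/2,T]\times[T,2T]$ tend to infinity with $T$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\eps$. Let $\tilde\alpha=\rho^{1/2}\alpha$ and $\tilde\gamma=\rho^{1/2}\gamma$. On these rescaled functions the Klein--Gordon operator acts as
\[
\pa_\rho^2+1-\rho^{-2}\big(\pa_\theta^2-\tfrac14\big).
\]
This operator commutes with $\pa_\theta$, and the energy of its free solutions is non-increasing. So all $\theta$-derivatives of $\tilde\alpha$ and $\pa_\rho\tilde\alpha$ are bounded in $L^2\cap L^\infty$. Thus $\pa_\rho^2\tilde\alpha+\tilde\alpha=O(\rho^{-2})$, and
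\[
\tilde\alpha=A(\theta)\cos\varphi+O(\rho^{-1}),\qquad\pa_\rho\tilde\alpha=-A(\theta)\sin\varphi+O(\rho^{-1}),
\]
where $\varphi=\rho-\omega(\theta)$ and $A\geq0$ is continuous. Since $\int h\neq0$, stationary phase on the line $x=0$ gives $A(0)>0$.

The source term for $\tilde\gamma$ is $O(\rho^{-1})$ in every $H^j_\theta$. So the energy estimate gives $\pa_\theta^j\tilde\gamma=O(\log\rho)$, and
\[
\pa_\rho^2\tilde\gamma+\tilde\gamma=2\rho^{-1}A^3\cos\varphi\sin^2\varphi+O(\rho^{-2}\log\rho).
\]
As $2\cos\varphi\sin^2\varphi=\frac12(\cos\varphi-\cos3\varphi)$, we get $\tilde\gamma=\frac14A^3\log\rho\,\sin\varphi+O(1)$. Therefore
\[
\alpha\gamma=\rho^{-1}\big(\tfrac18A^4\log\rho\,\sin2\varphi+O(1)\big).
\]
Each rectangle contains a set $\{\theta\in I,\ \rho/T\in I'\}$, where $I$ and $I'$ are fixed intervals and $A$ has a positive lower bound on $I$. Since $du\,dv=2\rho\,d\rho\,d\theta$, both integrals are at least $c(\log T)^2$ for large $T$.
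\end{proof}

Since $z$ has zero data, the second equation of \eqref{zeq} shows that $z_u,z_v\geq0$. The first then gives $z_{uv}\geq(\alpha\gamma)^2$. Using $(u,v)$ as the arguments of $z$, we find
\[
z(2T,T)-z(T,T)\geq\int_T^{2T}\!\!\int_{T/2}^T(\alpha\gamma)^2\,dv\,du ,
\]
and similarly for $z(T,2T)-z(T,T)$. By Lemma \ref{lem:growth}, both differences exceed $\log2$ for large $T$. We integrate $(e^{-z})_{uv}\leq0$ over $[T,2T]^2$ and obtain
\[
e^{-z(2T,2T)}\leq e^{-z(2T,T)}+e^{-z(T,2T)}-e^{-z(T,T)}<0 .
\]
This contradiction proves Theorem \ref{thm:blow}.

\begin{thebibliography}{99}

\bibitem{AW} L. Abbrescia and W. W. Y. Wong, \emph{Geometric analysis of 1+1 dimensional quasilinear wave equations}, arXiv:1912.04692.

\bibitem{Al} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001).

\bibitem{AZ} J. Anderson and S. Zbarsky, \emph{Stability and instability of traveling wave solutions to nonlinear wave equations}, Int. Math. Res. Not. (2023).

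\bibitem{BH} M. Bordemann and J. Hoppe, \emph{The dynamics of relativistic membranes. Reduction to 2-dimensional fluid dynamics}, Phys. Lett. B 317 (1993).

\bibitem{BG} Yu. Brudnyi and M. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. 7 (1973).

\bibitem{Ch} D. Christodoulou, \emph{Global solutions of nonlinear hyperbolic equations for small initial data}, Comm. Pure Appl. Math. 39 (1986).

\bibitem{De} J.-M. Delort, \emph{Existence globale et comportement asymptotique pour l'\'equation de Klein--Gordon quasi lin\'eaire \`a donn\'ees petites en dimension 1}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).

\bibitem{GPT} B. Gr\'ebert, \'E. Paturel and L. Thomann, \emph{Modified scattering for the cubic Schr\"odinger equation on product spaces: the nonresonant case}, Math. Res. Lett. 23 (2016).

\bibitem{Gu} C. H. Gu, \emph{On the Cauchy problem for harmonic maps defined on two-dimensional Minkowski space}, Comm. Pure Appl. Math. 33 (1980).

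\bibitem{Ha} R. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982).

\bibitem{HPTV} Z. Hani, B. Pausader, N. Tzvetkov and N. Visciglia, \emph{Modified scattering for the cubic Schr\"odinger equation on product spaces and applications}, Forum Math. Pi 3 (2015).

\bibitem{Ho} L. H\"ormander, \emph{Lectures on nonlinear hyperbolic differential equations}, Springer, 1997.

\bibitem{HTY1} F. Hou, F. Tao and H. Yin, \emph{The partial null conditions and global smooth solutions of the nonlinear wave equations on $\R^d\times\mathbb T$ with $d=2,3$}, J. Differential Equations 378 (2024).

\bibitem{HTY2} F. Hou, F. Tao and H. Yin, \emph{Global existence and scattering of small data smooth solutions to quasilinear wave systems on $\R^2\times\mathbb T$, II}.

\bibitem{HS} C. Huneau and A. Stingo, \emph{Global well-posedness for a system of quasilinear wave equations on a product space}, Anal. PDE 17 (2024).

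\bibitem{Ka} H. Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. 30 (1977).

\bibitem{KT} M. Keel and T. Tao, \emph{Small data blow-up for semilinear Klein--Gordon equations}, Amer. J. Math. 121 (1999).

\bibitem{K85} S. Klainerman, \emph{Global existence of small amplitude solutions to nonlinear Klein--Gordon equations in four space-time dimensions}, Comm. Pure Appl. Math. 38 (1985).

\bibitem{K86} S. Klainerman, \emph{The null condition and global existence to nonlinear wave equations}, Lectures in Appl. Math. 23, Amer. Math. Soc., 1986.

\bibitem{LR} P. Lesky and R. Racke, \emph{Nonlinear wave equations in infinite waveguides}, Comm. Partial Differential Equations 28 (2003).

\bibitem{LS} H. Lindblad and A. Soffer, \emph{A remark on asymptotic completeness for the critical nonlinear Klein--Gordon equation}, Lett. Math. Phys. 73 (2005).

\bibitem{LYY} G. K. Luli, S. Yang and P. Yu, \emph{On one-dimension semi-linear wave equations with null conditions}, Adv. Math. 329 (2018).

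\bibitem{Ma} Y. Ma, \emph{Global solutions of nonlinear wave-Klein--Gordon system in one space dimension}, Nonlinear Anal. 191 (2020).

\bibitem{MSS} J. Metcalfe, C. D. Sogge and A. Stewart, \emph{Nonlinear hyperbolic equations in infinite homogeneous waveguides}, Comm. Partial Differential Equations 30 (2005).

\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985).

\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps II. Small energy in two dimensions}, Comm. Math. Phys. 224 (2001).

\bibitem{Tat} D. Tataru, \emph{Rough solutions for the wave maps equation}, Amer. J. Math. 127 (2005).

\bibitem{Zha} D. Zha, \emph{On one-dimension quasilinear wave equations with null conditions}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{Zhao} J. Zhao, \emph{Global existence for a 1D wave-Klein--Gordon system with null coupling}, arXiv:2611.41611.

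\end{thebibliography}

\end{document}
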